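\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}

\newcommand{\Cent}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\FF}{\mathbb F}

\begin{document}
\title[Self-complementary Cayley graphs]{Groups admitting a self-complementary Cayley graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cayley graph, self-complementary graph, wreath product, Sylow subgroup, primitive group}

\begin{abstract}
It has been known since 1996 which cyclic groups admit a self-complementary Cayley graph. We answer the same question for all abelian, nilpotent and supersoluble groups: the order must be odd and, for each prime $p\equiv 3\pmod 4$, a Sylow $p$-subgroup must have order $p^{2k}$ and exponent at most $p^k$, for some $k$. This condition is necessary for every finite group. It is also sufficient whenever at most one such prime divides the order, but not for any pair of such primes. For arbitrary finite groups, we give a necessary and sufficient condition in terms of chains of subgroups.
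\end{abstract}

\maketitle

\section{Introduction and background}
We consider only finite groups and finite simple undirected graphs. Let $R$ be a group and let $S$ be an inverse-closed subset of $R\setminus\{1\}$. In the \emph{Cayley graph} $\Cay(R,S)$, the vertices are the elements of $R$, and $x$ is adjacent to $y$ when $xy^{-1}\in S$. These are precisely the graphs on $R$ that are preserved by the group $\hat{R}$ of right multiplications.

\begin{definition}
An \emph{antimorphism} of a graph is an isomorphism onto its complement, and a graph that has one is \emph{self-complementary}. A group is an \emph{SC-group} if it admits a self-complementary Cayley graph.
\end{definition}

For instance, the Paley graphs show that elementary abelian groups of order $1$ modulo $4$ are SC-groups. Self-complementary Cayley graphs on cyclic groups were constructed by Sachs~\cite{Sachs} in 1962, and the existence problem for these groups was eventually settled by Fron\v{c}ek, Rosa and \v{S}ir\'a\v{n}. (Another proof is in~\cite{AMV}; see~\cite{LiSurvey} for the early history.)

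\begin{theorem}\cite{FRS}\label{cyclic}
A cyclic group is an SC-group if and only if every prime dividing its order is congruent to $1$ modulo $4$.
\end{theorem}

Our aim is to find out which other groups are SC-groups. Their possible orders are known: Muzychuk~\cite{Muzychuk} proved that a vertex-transitive self-complementary graph on $n$ vertices exists if and only if the $p$-part of $n$ is $1$ modulo $4$ for every prime $p$. The order is not enough to decide the question, as $\C_9$ and $\C_3\times\C_3$ show. Most known examples are built from fixed-point-free group automorphisms, following Suprunenko~\cite{Suprunenko}, and from lexicographic products. There is work of this kind on metacirculants~\cite{LRS}, on graphs of order $p^3$~\cite{RaoThesis}, and on groups of order $p^4$ with $p\equiv 1\pmod 8$~\cite{WLLW}. Non-existence is harder to prove, since a self-complementary Cayley graph need not have an antimorphism that is a group automorphism~\cite{LiskovetsPoschel}. This difficulty does not arise for CI-groups, and a recent theorem of Chen, Li, Yu and Yu~\cite{CLYY} includes the determination of the SC-groups in that class. To our knowledge, the problem has remained open even for abelian $p$-groups.

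We need two definitions to state our result. Throughout, $\pi$ is the set of primes congruent to $3$ modulo $4$.

\begin{definition}
A group satisfies the \emph{Sylow condition} if its order is odd and, for every $p\in\pi$, there is an integer $k\geq 0$ such that its Sylow $p$-subgroups have order $p^{2k}$ and exponent at most $p^k$.
\end{definition}

\begin{definition}\label{def:step}
Let $H$ be a proper subgroup of a group $K$ of odd order. The pair $(K,H)$ is an \emph{affine step} if the set of right cosets of $H$ in $K$ can be identified with a vector space $V$ over a prime field, and there are groups $M<G\leq\GL(V)$ with $|G:M|=2$, such that:
\begin{itemize}
\item $K$ acts on $V$ by affine transformations whose linear parts lie in $M$; and
\item no element of $G\setminus M$ has $1$ or $-1$ as an eigenvalue.
\end{itemize}
\end{definition}

Groups of odd order are soluble, and so have Hall subgroups for every set of primes. A \emph{Sylow tower} of a group is a normal series whose factors are isomorphic to Sylow subgroups of that group, with the primes in any order.

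\begin{theorem}\label{theo:main}
\leavevmode
\begin{enumerate}
\item Every SC-group satisfies the Sylow condition.\label{main1}
\item A group $R$ satisfying the Sylow condition is an SC-group if a Hall $\pi$-subgroup of $R$ has a Sylow tower. In particular, the Sylow condition is necessary and sufficient when:\label{main2}
\begin{enumerate}
\item $R$ is supersoluble (for example abelian, nilpotent or metacyclic); or
\item at most one prime in $\pi$ divides $|R|$.
\end{enumerate}
\item For any two distinct primes $p,q\in\pi$, some metabelian $\{p,q\}$-group satisfies the Sylow condition but is not an SC-group.\label{main3}
\item For an arbitrary group $R$, the following are equivalent:\label{main4}
\begin{enumerate}
\item $R$ is an SC-group;
\item $|R|$ is odd and a Hall $\pi$-subgroup of $R$ is an SC-group;
\item $|R|$ is odd and there is a chain of subgroups $1=H_0<\cdots<H_t=R$ in which every $(H_i,H_{i-1})$ is an affine step.
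\end{enumerate}
\end{enumerate}
\end{theorem}

(We write $\C_n$ for the cyclic group of order $n$, and $\N$ and $\Cent$ for normalisers and centralisers.)

For example, $\C_{27}\times\C_3$ is not an SC-group, whereas $\C_9\times\C_3\times\C_3$ is one. The latter has a characteristic subgroup of order $3$, so none of its automorphisms is an antimorphism of a Cayley graph. The criterion in (\ref{main4}) is less explicit than the one in (\ref{main2}), and we do not classify the linear groups occurring in Definition~\ref{def:step}. However, (\ref{main2}) and (\ref{main3}) show that no criterion valid for all groups can depend only on the Sylow subgroups. The classification of finite simple groups is used only for (\ref{main3}) and (\ref{main4}), through Theorem~\ref{GLPS}.

Section~\ref{sec:wreath} explains how to assemble self-complementary graphs along a chain of subgroups, and how to take them apart along a system of blocks. Parts (\ref{main1}) and (\ref{main2}) are proved in Section~\ref{sec:tower}, and the other two parts in Section~\ref{sec:general}.

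\section{Wreath products and blocks}\label{sec:wreath}
For a graph $\Gamma$, let $X(\Gamma)$ be the group of all automorphisms and antimorphisms of $\Gamma$. If $\Gamma$ is self-complementary and has more than one vertex, then $|X(\Gamma):\Aut(\Gamma)|=2$. We start with two standard facts.

\begin{lemma}\label{basic}
Let $\Gamma$ be a vertex-transitive self-complementary graph on $n$ vertices. Then $n\equiv1\pmod 4$, and every antimorphism of $2$-power order fixes exactly one vertex.
\end{lemma}
\begin{proof}
The valency $(n-1)/2$ and the number of edges $n(n-1)/4$ are integers, so $n\equiv 1\pmod 4$. As $n$ is odd, a permutation of $2$-power order fixes a vertex. An antimorphism cannot fix two vertices.
\end{proof}

\begin{lemma}\label{frattini}
Let $M$ have index $2$ in a group $G$, and let $P$ be a Sylow subgroup of $M$. Then $P$ is normalised by an element of $G\setminus M$ of $2$-power order.
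\end{lemma}
\begin{proof}
The Frattini argument gives an element of $\N_G(P)\setminus M$. Take a suitable odd power of it.
\end{proof}

The subgroups in our chains will not always be normal, so we work with cosets.

\begin{definition}
Let $H\leq K$ be groups. We call $(K,H)$ an \emph{SC-pair} if there is a self-complementary graph on the set of right cosets of $H$ in $K$ that is preserved by $K$, acting by right multiplication.
\end{definition}

Thus $R$ is an SC-group if and only if $(R,1)$ is an SC-pair. The \emph{wreath product} (or \emph{lexicographic product}) $\Gamma_1[\Gamma_2]$ of two graphs has as vertices the pairs $(a,b)$, with $a$ a vertex of $\Gamma_1$ and $b$ a vertex of $\Gamma_2$. We have $(a,b)\sim(a',b')$ if $a\sim a'$, or if $a=a'$ and $b\sim b'$. Its complement is the wreath product of the complements. Hence wreath products of self-complementary graphs are self-complementary, as is well known (see for example~\cite{SBRao}).

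\begin{lemma}\label{wreath}
Let $H\leq L\leq K$. If $(K,L)$ and $(L,H)$ are SC-pairs, then so is $(K,H)$.
\end{lemma}
\begin{proof}
Let $\Gamma_1$ and $\Gamma_2$ be the graphs for $(K,L)$ and $(L,H)$, respectively. For $x,y\in K$, join $Hx$ to $Hy$ if $Lx\sim Ly$ in $\Gamma_1$, or if $xy^{-1}\in L$ and $Hxy^{-1}\sim H$ in $\Gamma_2$. Since $L$ preserves $\Gamma_2$, this rule is symmetric and independent of the coset representatives. The resulting graph $\Gamma$ is preserved by $K$. Let $T$ be a right transversal for $L$ in $K$. The map $(Lt,Hx)\mapsto Hxt$, for $t\in T$ and $x\in L$, is an isomorphism from $\Gamma_1[\Gamma_2]$ to $\Gamma$, so $\Gamma$ is self-complementary.
\end{proof}

The factors of our wreath products come from affine steps, by the classical device of selecting alternate orbits~\cite{Sachs,Suprunenko}.

\begin{lemma}\label{step-is-SC}
Every affine step is an SC-pair.
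\end{lemma}
\begin{proof}
Use the notation of Definition~\ref{def:step} and let $\sigma\in G\setminus M$. Consider the orbits of $M$ on the sets $\{v,-v\}$ with $0\neq v\in V$. These orbits are permuted by $\sigma$ and fixed by $\sigma^2$. If $\sigma$ fixed one of them, we would have $v^\sigma=\pm v^m$ for some $v\neq0$ and $m\in M$, and $\sigma m^{-1}$ would have an eigenvalue $\pm1$. So $\sigma$ interchanges the orbits in pairs. Select one orbit from each pair, and let $S$ be the set of vectors occurring in the selected orbits. Then $\sigma$ is an antimorphism of $\Cay(V,S)$. This graph is preserved by $M$ and by the translations, and therefore by $K$.
\end{proof}

\begin{lemma}\label{easy-steps}
Let $K$ have odd order and let $H<K$. Then $(K,H)$ is an affine step if either:
\begin{enumerate}
\item $H\trianglelefteq K$ and $K/H\cong\C_p\times\C_p$ for some prime $p$; or\label{easy1}
\item $H$ is maximal in $K$ and no prime in $\pi$ divides $|K:H|$.\label{easy2}
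\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, $K$ acts by translations on $V=\FF_p^2$. Choose $\sigma\in\GL(V)$ with $\sigma^2=-1$, and take $G=\langle\sigma\rangle$ and $M=\langle-1\rangle$.

In the second case, $K$ induces a soluble primitive group on the cosets of $H$. It therefore acts by affine transformations on a vector space over $\FF_p$, where $p\equiv1\pmod 4$. The linear parts form a group $L$ of odd order. Let $\lambda$ be a scalar of order $4$, and take $G=L\times\langle\lambda\rangle$ and $M=L\times\langle-1\rangle$. Every eigenvalue of an element of $G\setminus M$ has multiplicative order divisible by $4$.
\end{proof}

In the other direction, Li and Praeger~\cite{LiPraeger} showed that self-complementarity passes to blocks and to the action on blocks. Here is a short proof of the version that we need.

\begin{lemma}\label{blocks}
Let $\Gamma$ be a graph with more than one vertex, let $G\leq X(\Gamma)$, and suppose that $M=G\cap\Aut(\Gamma)$ is transitive and $M\neq G$. Let $\mathcal B$ be a $G$-invariant partition of the vertex-set. Then:
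\begin{enumerate}
\item the subgraph induced on each $B\in\mathcal B$ is self-complementary; and
\item there is a graph on $\mathcal B$ on which the elements of $M$ induce automorphisms and those of $G\setminus M$ induce antimorphisms.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $M$ is transitive on $\mathcal B$, the stabiliser of $B$ in $G$ contains an antimorphism, which proves the first part. For the second, join distinct blocks $B$ and $B'$ if more than half of the pairs in $B\times B'$ are adjacent in $\Gamma$. Clearly $M$ preserves this graph. By Lemma~\ref{basic}, $|B||B'|$ is odd, so the proportion is never exactly one half. Hence elements of $G\setminus M$ interchange edges and non-edges.
\end{proof}

\section{Groups of odd order, Sylow tower case}\label{sec:tower}
We first prove that the Sylow condition is necessary. The next lemma is a form of Muzychuk's theorem on Sylow subgraphs~\cite{Muzychuk}. We include a proof because we need the group as well as the subgraph.

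\begin{lemma}\label{sylow-orbit}
Let $\Gamma$ be a vertex-transitive self-complementary graph on $n>1$ vertices, and let $p$ be a prime. Every Sylow $p$-subgroup $Q$ of $\Aut(\Gamma)$ has an orbit $\Delta$, whose size is the $p$-part of $n$, such that some antimorphism normalises $Q$ and preserves $\Delta$.
\end{lemma}
\begin{proof}
Let $A=\Aut(\Gamma)$ and $X=X(\Gamma)$. By conjugacy, it is enough to find one such Sylow subgroup. Consider triples $(Q,v,\sigma)$ in which $Q$ is a $p$-subgroup of $A$, $v$ is a vertex such that $Q_v$ is a Sylow $p$-subgroup of $A_v$, and $\sigma$ is an antimorphism of $2$-power order that fixes $v$ and normalises $Q$. As $A$ is transitive, $|X_v:A_v|=2$, so Lemma~\ref{frattini} provides a triple with $Q\leq A_v$. Choose a triple with $|Q|$ as large as possible.

Let $N=\N_A(Q)$. Then $N$ has index $2$ in $N\langle\sigma\rangle$, and the latter group preserves the orbit $v^N$. Since $v$ is the only vertex fixed by $\sigma$, this orbit has odd size. Let $P$ be a Sylow $p$-subgroup of $N$, so that $Q\leq P$. By Lemma~\ref{frattini}, $P$ is normalised by an antimorphism $\tau\in N\langle\sigma\rangle$ of $2$-power order, and $\tau$ must fix some $w\in v^N$. Now $Q_w$ is conjugate to $Q_v$ under $N$, so it is a Sylow $p$-subgroup of $A_w$, and hence $P_w=Q_w$. Thus $(P,w,\tau)$ is another triple, and $P=Q$ by maximality.

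Being a Sylow $p$-subgroup of its own normaliser, $Q$ is a Sylow $p$-subgroup of $A$. The orbit $\Delta=v^Q$ is preserved by $\sigma$, and its size $|Q:Q_v|$ is the $p$-part of $|A:A_v|=n$.
\end{proof}

The bound on the exponent comes from the following result.

\begin{proposition}\label{exponent}
Let $p\in\pi$, let $\Gamma$ be a graph on $p^m$ vertices, and let $Q$ be a transitive $p$-subgroup of $\Aut(\Gamma)$ that is normalised by an antimorphism $\sigma$. Then $m$ is even and $Q$ has exponent at most $p^{m/2}$.
\end{proposition}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $m>0$, and let $Z$ consist of the central elements of $Q$ of order dividing $p$. Then $Z$ is nontrivial, and it is semiregular because it centralises a transitive group. It is also normal in $Q\langle\sigma\rangle$, so Lemma~\ref{blocks} applies to the set $\mathcal B$ of its orbits. The subgraph induced on a block is self-complementary and vertex-transitive, so $|Z|\equiv1\pmod4$. As $p\in\pi$, we have $|Z|=p^{2j}$ with $j\geq1$.

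Apply the induction hypothesis to the graph on $\mathcal B$, which has $p^{m-2j}$ vertices. We find that $m$ is even, and that the group induced by $Q$ on $\mathcal B$ has exponent at most $p^{m/2-j}$. Now suppose that $g\in Q$ fixes every block. On each block, $g$ centralises the regular abelian group induced by $Z$, so it agrees there with an element of $Z$. Thus $g^p=1$. It follows that $Q$ has exponent at most $p^{m/2-j+1}\leq p^{m/2}$.
\end{proof}

\begin{corollary}\label{necessary}
Every SC-group satisfies the Sylow condition.
\end{corollary}
\begin{proof}
Let $\Gamma$ be a self-complementary Cayley graph on $R\neq1$. By Lemma~\ref{basic}, $|R|$ is odd. Let $p\in\pi$, let $P$ be a Sylow $p$-subgroup of $\hat R$, and let $Q$ be a Sylow $p$-subgroup of $\Aut(\Gamma)$ containing $P$. Take $\Delta$ as in Lemma~\ref{sylow-orbit}, so that $|\Delta|=|P|$. Since $P$ is semiregular, it embeds in the group induced by $Q$ on $\Delta$. Now apply Proposition~\ref{exponent} to the subgraph induced on $\Delta$.
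\end{proof}

For the converse, we must turn the bound on the exponent into a chain of subgroups. We use three facts about a noncyclic $p$-group $P$ with $p$ odd, all from~\cite[Chapter III]{Huppert}.
\begin{itemize}
\item $P$ has a normal subgroup isomorphic to $\C_p\times\C_p$ (see 7.5).
\item If $P$ is a product of two cyclic subgroups, then it is metacyclic (see 11.5).
\item If $P$ is metacyclic, then $\{x\in P:x^p=1\}$ is a subgroup of order $p^2$. (Indeed, $P$ is a regular $p$-group by 10.2, so by 10.5 and 10.7 this set is a subgroup of order $|P:\langle x^p:x\in P\rangle|=p^2$.)
\end{itemize}

\begin{proposition}\label{series}
Let $p$ be an odd prime and let $P$ be a group of order $p^{2k}$ and exponent at most $p^k$. Then $P$ has a normal series in which every factor is isomorphic to $\C_p\times\C_p$.
\end{proposition}
\begin{proof}
We may assume that $k\geq1$, so $P$ is not cyclic. By induction, it suffices to find a normal subgroup $N\cong\C_p\times\C_p$ that contains $x^{p^{k-1}}$ for every $x\in P$.

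Suppose that $P$ has two cyclic subgroups of order $p^k$ with trivial intersection. Their product has $p^{2k}$ elements and so equals $P$. Thus $P$ is metacyclic, and we can take $N=\{x\in P:x^p=1\}$.

Otherwise, any two cyclic subgroups of order $p^k$ have the same subgroup of order $p$. Call this subgroup $Z$; if $P$ has no element of order $p^k$, let $Z$ be any central subgroup of order $p$. In both cases, $Z$ is normal in $P$ and contains $x^{p^{k-1}}$ for every $x\in P$. Let $N_0\cong\C_p\times\C_p$ be normal in $P$. If $Z\leq N_0$, take $N=N_0$. If not, take $N=Z\times Z_0$, where $Z_0$ is a subgroup of $N_0$ of order $p$ that is central in $P$.
\end{proof}

\begin{theorem}\label{sufficient}
Let $R$ satisfy the Sylow condition, and let $H$ be a Hall $\pi$-subgroup of $R$. If $H$ has a Sylow tower, then $R$ is an SC-group.
\end{theorem}
\begin{proof}
By Proposition~\ref{series}, the Sylow tower can be refined to a subnormal series of $H$ in which each factor is isomorphic to $\C_p\times\C_p$ for some $p$. Continue with a chain from $H$ to $R$ in which each subgroup is maximal in the next. By Lemma~\ref{easy-steps}, all consecutive pairs in the resulting chain from $1$ to $R$ are affine steps. Lemmas~\ref{wreath} and~\ref{step-is-SC} show that $(R,1)$ is an SC-pair.
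\end{proof}

The hypothesis on $H$ clearly holds if $H$ is a $p$-group. It also holds if $R$ is supersoluble, since $H$ is then supersoluble and supersoluble groups have Sylow towers.

\section{Groups of odd order, general case}\label{sec:general}
We now drop the assumption on Sylow towers. We first show that affine steps account for all SC-groups, and then use this to find the limits of the Sylow condition. Changing the origin does not change linear parts, so in an affine step $(K,H)$ we always take the coset $H$ to be the zero vector.

\subsection{The case when $X(\Gamma)$ is primitive}
This case is governed by a theorem of Guralnick, Li, Praeger and Saxl. We state only as much of it as we need.

\begin{theorem}\cite[Theorem 1.3]{GLPS}\label{GLPS}
Let $\Gamma$ be a vertex-transitive self-complementary graph with more than one vertex. If $X(\Gamma)$ is primitive, then either:
\begin{enumerate}
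\item $X(\Gamma)$ is of affine type; or
\item the vertex-set is $\Delta^\ell$ for some $\ell\geq1$, and $X(\Gamma)\leq Y\wr\Sym(\ell)$ in product action, where $Y\leq\Sym(\Delta)$ is almost simple with socle $\PSL(2,s)$, $s$ is the square of an odd prime power, and $|\Delta|=s(s+1)/2$.\label{PA}
\end{enumerate}
\end{theorem}

The second case is irrelevant for groups of odd order. The first step in the proof is a special case of a result of Praeger and Schneider~\cite{PraegerSchneider}.

\begin{lemma}\label{no-PA}
In case {\rm(\ref{PA})} of Theorem~\ref{GLPS}, $X(\Gamma)$ has no transitive subgroup of odd order.
\end{lemma}
\begin{proof}
Suppose that $K$ is such a subgroup. As a subgroup of $Y\wr\Sym(\ell)$, it also acts on $\{1,\ldots,\ell\}\times\Delta$. Let $O$ be the $K$-orbit of some pair $(1,\delta)$, and let $I$ be the $K$-orbit of the coordinate $1$. The set
$$\{(\delta_1,\ldots,\delta_\ell)\in\Delta^\ell:(i,\delta_i)\in O\text{ for all }i\in I\}$$
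is nonempty and $K$-invariant, so it is all of $\Delta^\ell$. Hence $\{1\}\times\Delta\subseteq O$. The stabiliser in $K$ of the coordinate $1$ therefore induces on $\Delta$ a transitive group $T\leq Y$ of odd order.

Write $s=r^f$ with $r$ prime, and let $T_0=T\cap\PSL(2,s)$. The index $|T:T_0|$ is odd and divides $2f$, so it is at most $f$. Both $s$ and $(s+1)/2$ divide $|T|$ and exceed $f$. Thus $|T_0|$ is divisible by $r$ and by some prime divisor of $(s+1)/2$. By Dickson's list of the subgroups of $\PSL(2,s)$ (see~\cite[II.8.27]{Huppert}), a subgroup of odd order divisible by $r$ lies in a Borel subgroup. The latter has order $s(s-1)/2$, which is coprime to $(s+1)/2$, a contradiction.
\end{proof}

\subsection{Main results}
We can now characterise SC-pairs of odd order. Taking $H=1$ gives the characterisation of SC-groups.

\begin{theorem}\label{chain}
Let $K$ be a group of odd order and let $H\leq K$. Then $(K,H)$ is an SC-pair if and only if there is a chain $H=H_0<\cdots<H_t=K$ in which every $(H_i,H_{i-1})$ is an affine step.
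\end{theorem}
\begin{proof}
If there is such a chain, apply Lemmas~\ref{wreath} and~\ref{step-is-SC}. For the converse, we use induction on $|K:H|$, taking $t=0$ if $H=K$. Let $H<K$, let $\Gamma$ be a $K$-invariant self-complementary graph on the cosets of $H$, and let $X=X(\Gamma)$.

Suppose that $X$ preserves a nontrivial partition $\mathcal B$. Then so does $K$. Hence there is a subgroup $L$ with $H<L<K$ such that $\{Hx:x\in L\}$ is a block, and $K$ acts on $\mathcal B$ as it does on the cosets of $L$. By Lemma~\ref{blocks}, $(L,H)$ and $(K,L)$ are SC-pairs. We concatenate the two chains given by induction.

Suppose now that $X$ is primitive. By Theorem~\ref{GLPS} and Lemma~\ref{no-PA}, the vertex-set is a vector space $V$ over a prime field, and $X=V\rtimes G$ with $G\leq\GL(V)$. The translations have odd order, so they are automorphisms of $\Gamma$. Thus $\Aut(\Gamma)=V\rtimes M$ with $|G:M|=2$, and the linear parts of the elements of $K$ lie in $M$. Moreover, $\Gamma=\Cay(V,S)$ for some $S=-S$. Each element of $G\setminus M$ interchanges $S$ with its complement in $V\setminus\{0\}$, so it cannot map a nonzero vector $v$ to $\pm v$. Hence $(K,H)$ is itself an affine step.
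\end{proof}

\begin{corollary}\label{hall}
Every Hall subgroup of an SC-group is an SC-group. Conversely, a group of odd order is an SC-group if a Hall $\pi$-subgroup of it is one.
\end{corollary}
\begin{proof}
Let $R$ be an SC-group, let $1=H_0<\cdots<H_t=R$ be given by Theorem~\ref{chain}, and let $\rho$ be a set of primes. By Hall's theorem, we can choose Hall $\rho$-subgroups $J_i$ of $H_i$ with $J_0\leq\cdots\leq J_t$. Each index $|H_i:H_{i-1}|$ is a power of a prime $p_i$. If $p_i\notin\rho$, then $J_i=J_{i-1}$. If $p_i\in\rho$, then $J_i\cap H_{i-1}=J_{i-1}$ and $|J_i:J_{i-1}|=|H_i:H_{i-1}|$. In this case $J_i$ is transitive on the cosets of $H_{i-1}$ in $H_i$, with stabiliser $J_{i-1}$, so $(J_i,J_{i-1})$ is an affine step. Thus $J_t$ is an SC-group, and every Hall $\rho$-subgroup of $R$ is conjugate to it.

For the converse, let $R$ have odd order and let $H$ be a Hall $\pi$-subgroup of $R$. By Lemma~\ref{easy-steps}(\ref{easy2}), an unrefinable chain from $H$ to $R$ consists of affine steps. So $(R,H)$ is an SC-pair, and Lemma~\ref{wreath} applies.
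\end{proof}

Finally, we show that two primes in $\pi$ can always obstruct one another.

\begin{theorem}\label{two-primes}
Let $p$ and $q$ be distinct primes in $\pi$. There is a metabelian $\{p,q\}$-group with abelian Sylow subgroups that satisfies the Sylow condition and is not an SC-group.
\end{theorem}
\begin{proof}
By quadratic reciprocity, we may name the primes so that $q$ is a square modulo $p$ and $p$ is not a square modulo $q$. As $(p-1)/2$ is odd, $q$ has odd multiplicative order modulo every power of $p$, while $p$ has even order modulo $q$. This has two consequences.
\begin{enumerate}
\item[(i)] If $P$ is a $p$-group, then every irreducible $\FF_qP$-module has odd dimension. Indeed, the dimension is the product of the degree of an absolutely irreducible constituent, which is a power of $p$, and the degree over $\FF_q$ of its character field. This field lies in an extension generated by roots of unity of $p$-power order.
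\item[(ii)] Every nontrivial irreducible $\FF_p\C_q$-module has even dimension.
\end{enumerate}

Fix an even $m$ with $p^m>q$, and let $e$ be the order of $q$ modulo $p^m$. Then $e$ is odd and $e\geq3$. Let $C\cong\C_{p^m}$ and $D\cong\C_q$. The faithful irreducible $\FF_qC$-modules all have dimension $e$; let $U$ be one of them. For an $\FF_pD$-module $W$ with no nonzero fixed vector (possibly $W=0$), let
$$R(W)=(W\rtimes D)\times(U\rtimes C).$$
This group is metabelian, with Sylow subgroups $W\times C$ and $D\times U$. The second is elementary abelian of order $q^{e+1}$. The first has order $p^{m+\dim W}$ and exponent $p^m$, and $\dim W$ is even by (ii). So $R(W)$ satisfies the Sylow condition whenever $\dim W\geq m$.

We show that $R(W)$ is never an SC-group. Otherwise, choose $W$ of least dimension such that $R=R(W)$ is one. By Theorem~\ref{chain}, there is an SC-group $H<R$ such that $(R,H)$ is an affine step. We are free to replace $H$ by a conjugate. Let $V$, $M$ and $G$ be as in Definition~\ref{def:step}. By Lemmas~\ref{basic} and~\ref{step-is-SC}, $|V|\equiv1\pmod 4$, so $\dim V$ is even. There are two cases.

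\medskip

{\noindent\textbf{Case 1: $V$ has characteristic $q$.}}

We may assume that $W\times C\leq H$. Identifying $R/W$ with $(D\times U)\rtimes C$, we have $H/W=B\rtimes C$ for some proper $C$-submodule $B$ of $D\times U$. As $D$ and $U$ are nonisomorphic irreducible modules, $B$ is $1$, $D$ or $U$, and $\dim V$ is $e+1$, $e$ or $1$, respectively. Hence $B=1$, $H=W\times C$ and $\dim V=e+1$.

The group $C$ acts linearly on $V$. It acts faithfully, since the cosets $Hu$ with $u\in U$ are distinct and $Huc=Hu^c$ for $c\in C$. As $C$ is a cyclic $p$-group, it is faithful on some irreducible summand. Therefore $V=V_1\oplus V_e$, where $V_1$ and $V_e$ are irreducible of dimensions $1$ and $e$. These are the only nonzero proper $C$-submodules of $V$.

Let $P$ be a Sylow $p$-subgroup of $M$ containing the image of $C$. By (i), $V$ is a reducible $P$-module. By Maschke's theorem, its nonzero proper $P$-submodules are then exactly $V_1$ and $V_e$. Lemma~\ref{frattini} gives an element $\sigma\in G\setminus M$ of $2$-power order that normalises $P$. It preserves $V_1$, the only one-dimensional $P$-submodule, and acts there as a scalar of $2$-power order. Since $q\equiv3\pmod4$, this scalar is $\pm1$, contrary to Definition~\ref{def:step}.

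\medskip

{\noindent\textbf{Case 2: $V$ has characteristic $p$.}}

We may assume that $D\times U\leq H$. Identifying $R/U$ with $(W\times C)\rtimes D$, we have $H/U=B\rtimes D$ for some $D$-invariant subgroup $B$ of $W\times C$. By coprime action, $B=W_0\times C_0$, where $W_0=[B,D]\leq W$ and $C_0=\Cent_B(D)\leq C$. Thus
$$H=(W_0\rtimes D)\times(U\rtimes C_0).$$
The cosets of $H$ correspond to the elements of $(W/W_0)\times(C/C_0)$, with $D$ acting by conjugation. Since $D$ fixes no nonzero vector of $W/W_0$, the set of cosets fixed by $D$ is $F=\{Hc:c\in C\}$. On the other hand, $D$ acts linearly on $V$, so $F$ is a subspace, of dimension $f$ say. By (ii) and Maschke's theorem, $\dim V-f$ is even, and hence so is $f$.

A generator of $C$ induces on $F$ an affine transformation that is a cycle of length $p^f$. We can regard it as a unipotent element $g$ of $\GL(f+1,p)$ of order $p^f$. If $f\geq2$, then $p^{f-1}\geq f+1$, so
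$$g^{p^{f-1}}-1=(g-1)^{p^{f-1}}=0,$$
which is impossible. Therefore $f=0$ and $C_0=C$. But then $H=R(W_0)$ is an SC-group with $W_0<W$, contradicting the choice of $W$.
\end{proof}

For the primes $3$ and $7$, this construction gives $(\C_3^6\rtimes\C_7)\times(\C_7^3\rtimes\C_9)$. It is not an SC-group, although the direct product of its Sylow subgroups is.

The proof of Theorem~\ref{theo:main} is now complete. Parts (\ref{main1}), (\ref{main2}) and (\ref{main3}) are Corollary~\ref{necessary}, Theorem~\ref{sufficient} and Theorem~\ref{two-primes}, while part (\ref{main4}) follows from Lemma~\ref{basic}, Theorem~\ref{chain} and Corollary~\ref{hall}.

\end{document}
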